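\documentclass[11pt]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rd}[2]{d(#1\leftrightarrows #2)}
\newcommand{\rdh}[3]{d_{#1}(#2\leftrightarrows #3)}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}

\title{Optimal roundtrip distance oracles for directed graphs\\ in almost Thorup--Zwick time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thorup and Zwick showed that an undirected graph with $n$ nodes and $m$ edges can be turned, in $\tO(mn^{1/k})$ time, into a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$. This tradeoff between stretch and size is optimal under the Erd\H{o}s girth conjecture. In directed graphs the same tradeoff is attainable for roundtrip distances, but for every $k\geq 3$ the known constructions take at least quadratic time, even in sparse graphs. The fast constructions of Chechik et al.\ [STOC 2020] lose a factor of $\log k$ in the stretch. Can one have both the optimal tradeoff and a running time close to that of Thorup and Zwick?

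We show that one can. We construct a roundtrip distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})+\tO(n)$ and query time $O(k)$ in $\tO(mn^{O(\log^2k/k)})$ time. In the same time we construct a $(2k-1)$-roundtrip emulator of the same size, where the previous bound was $\tO(n^2)$, due to Harbuzova et al.\ [SODA 2024].

Both results follow from a reduction from directed to undirected graphs. We list $\tO(n^{1+O(\log^2k/k)})$ pairs of nodes and build an undirected graph with only $\tO(n)$ edges, so that every roundtrip distance is either listed exactly or is $k$-approximated by this graph. Our algorithms are randomized and combinatorial.
\end{abstract}

\section{Introduction.}
A \emph{distance oracle} is a compact data structure that answers distance queries in a graph. It has \emph{stretch} $c$ if every answer lies between the true distance and $c$ times the true distance. For undirected graphs the problem is well understood. For every integer $k$, Thorup and Zwick~\cite{TZ} build an oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$ in $\tO(mn^{1/k})$ time. They also show that, under the Erd\H{o}s girth conjecture, stretch below $2k+1$ requires $\Omega(n^{1+1/k})$ bits.

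One-way distances in directed graphs cannot be compressed like this, since reachability alone can encode $\Omega(n^2)$ bits. The standard substitute is the \emph{roundtrip distance} $\rd{u}{v}=d(u,v)+d(v,u)$ of Cowen and Wagner~\cite{CW}. It is a metric, so the Thorup--Zwick oracle applies to it once all distances are known. Computing them takes $\tO(mn)$ time.

The obstacle to a faster construction is that small balls are hard to find. In an undirected graph, Dijkstra's algorithm lists a ball in time roughly proportional to the number of edges that touch it. A roundtrip ball, however, can be tiny while the corresponding in-ball and out-ball are huge. Even deciding whether all roundtrip balls of a given radius are single nodes amounts to computing the \emph{girth}, the length of the shortest cycle. Dalirrooyfard and Vassilevska Williams~\cite{DV} showed that approximating the girth within a factor below $2$ is as hard as detecting a directed cycle of any fixed length.

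Previous work falls into two groups. The first attains the optimal tradeoff. Roditty, Thorup and Zwick~\cite{RTZ} and Cen, Duan and Gu~\cite{CDG} construct roundtrip spanners with $\tO(n^{1+1/k})$ edges and stretch $2k+\eps$ and $2k-1$ respectively, in $\tO(mn)$ time. For $k=2$ the time is now $\tO(m\sqrt n)$. After the spanners of stretch $8$ and $5+\eps$ in \cite{CLRS,DV}, stretch $3$ was reached in this time by Harbuzova et al.~\cite{HJVX} for spanners and by Chechik and Lifshitz~\cite{CLapsp} for oracles. For $k\geq3$, Harbuzova et al.\ construct a $(2k-1)$-roundtrip emulator with $O(kn^{1+1/k})$ edges in $O(kn^2\log n)$ time. For $k\geq 4$, Chechik and Lifshitz~\cite{CLtree} recently obtained tree covers, spanners and path-reporting oracles with the optimal tradeoff in $\tO(\min\{mn,n^{2.5}\})$ time. For $k\geq3$, none of these bounds is subquadratic, even when $m=O(n)$.

The second group is fast but gives up the tradeoff. With $\tO(n^{1+1/k})$ edges and $\tO(m^{1+1/k})$ time, Pachocki et al.~\cite{PRSTV} obtain stretch $O(k\log n)$, and Chechik et al.~\cite{CLRS} obtain stretch $O(k\log k)$. For stretch $2k-1$, the latter result thus gives size $n^{1+O(\log k/k)}$.

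Matching the undirected constructions is posed as a goal in \cite{CLRS}, and the best construction time for the optimal tradeoff is asked for, in the case of spanners, in \cite{HJVX}. Does the optimal tradeoff require quadratic time, or does the time become almost linear as $k$ grows, as it does in undirected graphs?

\subsection{Our results}
We answer this question for oracles and emulators. Throughout, the input is a directed graph with $n$ nodes, $m\geq n$ edges and weights in $\{1,\ldots,M\}$, and $k$ is an integer with $2\leq k\leq\log_2 n$. The notation $\tO$ hides factors polynomial in $\log(nM)$, and hence in $k$. Size is measured in words of $O(\log(nM))$ bits.

\begin{theorem}\label{thm:oracle}
There is an $\tO(mn^{O(\log^2k/k)})$ time randomized algorithm that whp builds a data structure of size $O(kn^{1+1/k})+\tO(n)$ with the following property. Given any nodes $u,v$, it returns in $O(k)$ time a value between $\rd{u}{v}$ and $(2k-1)\rd{u}{v}$.
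\end{theorem}

For fixed $k$ and polynomially bounded weights the size is $O(n^{1+1/k})$. The stretch, size and query time are then those of Thorup and Zwick, and the lower bound above applies, since undirected graphs are a special case. For every $\eps>0$, the preprocessing time is $\tO(mn^{\eps})$ once $k$ is large enough.

The exponent is also close to the best one can get without progress on the girth. The girth is the minimum of $\rd{u}{v}$ over the edges $(u,v)$, so querying all edges approximates it within $2k-1$. The fastest known algorithms for this weaker task take $\tO(mn^{O(\log k/k)})$ time~\cite{CLRS,DV}.

A \emph{$c$-roundtrip emulator} of $G$ is a weighted graph $H$ on the same nodes, not necessarily a subgraph, with $\rdh{G}{u}{v}\leq\rdh{H}{u}{v}\leq c\cdot\rdh{G}{u}{v}$ for all $u,v$~\cite{HJVX}.

\begin{theorem}\label{thm:emulator}
There is an $\tO(mn^{O(\log^2k/k)})$ time randomized algorithm that whp computes a $(2k-1)$-roundtrip emulator with $O(kn^{1+1/k})+\tO(n)$ edges.
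\end{theorem}

Both theorems come from the following reduction. It says that every roundtrip distance is either cheap to compute exactly, or can be approximated in near-linear space, even when $k$ is a constant.

\begin{theorem}\label{thm:reduction}
There is an $\tO(mn^{O(\log^2k/k)})$ time randomized algorithm that whp computes two undirected weighted graphs on the nodes of $G$: a graph $\Gamma$ with $\tO(n^{1+O(\log^2k/k)})$ edges and a graph $\Lambda$ with $\tO(n)$ edges. Every edge $\{x,y\}$ of either graph has weight at least $\rd{x}{y}$. For all $u\neq v$ with $\rd{u}{v}<\infty$, at least one of the following holds:
\begin{enumerate}
\item $\{u,v\}$ is an edge of $\Gamma$ of weight exactly $\rd{u}{v}$;
\item $\Lambda$ has a path from $u$ to $v$ with at most three edges and weight at most $k\cdot\rd{u}{v}$.
\end{enumerate}
\end{theorem}

Our results fall short of the undirected ones in three respects. The exponent is larger than $1/k$ by a factor of $O(\log^2k)$, and we do not improve the approximation of the girth itself. The hidden constant is large, so we gain nothing for small $k$. Finally, the emulator is not a subgraph and the oracle does not report paths. We leave open whether roundtrip spanners with the optimal tradeoff can be built in the same time.

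\medskip
\noindent{\bf Techniques.}
Our basic step is due to Chechik et al.~\cite{CLRS}. It combines a sampling filter, also used in \cite{DV,CL21}, with a region growing rule of the kind introduced by Seymour~\cite{Seymour}. Given a set of nodes and a parameter $t$, it covers all cycles of length at most $R$ by a few balls of radius $O(tR)$ and by some smaller, overlapping sets. A larger $t$ gives less overlap. Chechik et al.\ recurse with one value of $t$ and keep every ball, so the overlap ends up in the size of the output.

We instead let $t$ shrink with the sets, and we keep none of the balls. While the sets have size about $n^{\sigma}$, only about $n^{1-\sigma}$ balls are produced. We show that so few balls can be replaced by a structure of near-linear size, losing a factor of $O(1/\sigma)$ in the stretch. We can therefore afford $t\approx\sigma k$. With this choice, reducing the sets from size $n^{\sigma}$ to size $n^{\sigma/2}$ multiplies their total size by $n^{O(\log k/k)}$, whatever $\sigma$ is. After $O(\log k)$ such stages the sets are small enough to compute all distances inside them. The overlap then affects only the running time.

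The replacement of the balls adapts the clustering of Baswana and Sen~\cite{BS} from edges to sets. The idea of using a cruder structure where the graph can be summarized by few nodes appears, for undirected graphs, in the work of Wulff-Nilsen~\cite{WN}.

Section~\ref{sec:split} presents the basic step and Section~\ref{sec:compress} shows how to replace the balls. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:reduction}, and Theorems~\ref{thm:oracle} and~\ref{thm:emulator} in Section~\ref{sec:apps}.

\section{Preliminary Lemmas}\label{sec:prelim}
We say that an event holds \emph{whp} if it fails with probability at most $(nM)^{-c}$, for a constant $c$ of our choice. We use fresh randomness in each of polynomially many steps, so a union bound lets us assume that all such events hold.

We use two known results. The first reduces the degrees.

\begin{lemma}[\cite{CLRS}]\label{lem:degree}
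Given a directed graph with $n$ nodes, $m$ edges and nonnegative weights, one can construct in $O(m)$ time a directed graph with $O(n)$ nodes, $O(m)$ edges, nonnegative weights and maximum degree $O(m/n)$ that contains the original nodes and preserves the roundtrip distances between them.
\end{lemma}

\begin{lemma}[\cite{TZ}]\label{lem:tz}
Given an undirected graph with $n$ nodes, $m'$ edges and nonnegative weights, one can construct in expected time $\tO((m'+n)n^{1/k})$ both of the following: a distance oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$, and a subgraph with $O(kn^{1+1/k})$ edges that preserves all distances within a factor of $2k-1$.
\end{lemma}

By restarting slow runs, the time bound of Lemma~\ref{lem:tz} holds whp. From now on, $G=(V,E)$ is the graph produced by Lemma~\ref{lem:degree}, $n=|V|$, and $T\subseteq V$ is the set of original nodes. This increases $n$ by at most a constant factor. We write $\Delta=O(m/n)$ for the maximum degree, and we set
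\[q=n^{1/k},\qquad s=\lceil Cq\ln(nM)\rceil\]
for a sufficiently large constant $C$.

For $U\subseteq V$, let $d_U$ denote distance in the induced subgraph $G[U]$, and let
\[B_U(a,x)=\{v\in U~|~\rdh{U}{a}{v}\leq x\}.\]
An \emph{$R$-cycle} is a closed walk of length at most $R$. It need not be simple. Any two nodes of an $R$-cycle are at roundtrip distance at most $R$.

The last lemma is the sampling filter of \cite{CLRS}; see also \cite{DV}. We prove the form that we need.

\begin{lemma}\label{lem:filter}
Let $U\subseteq V$ have size $N\geq1$ and let $x\geq0$. Let $a_1,\ldots,a_s$ be independent uniform samples from $U$, and let $U'=U\setminus\bigcup_iB_U(a_i,4x)$. Then whp, for every $u\in U$, the set
\[Y(u)=\{v\in U'~|~d_U(u,v)\leq x,\textrm{ and } d_U(v,a_i)\leq 2x\textrm{ for all $i$ with } d_U(u,a_i)\leq x\}\]
has size at most $N/q$.
\end{lemma}

\begin{proof}
Call $v\in U$ \emph{sparse} if $|B_U(v,4x)|\leq N/(2q)$. If $v$ is not sparse, then its ball misses all samples with probability at most $(1-1/(2q))^s$. If the ball contains a sample, then $v\notin U'$. So whp all nodes of $U'$ are sparse.

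Fix $u$. Let $Y_0$ be the set of sparse nodes $v$ with $d_U(u,v)\leq x$. It does not depend on the samples. For $i=1,\ldots,s$, let $Y_i=\{v\in Y_{i-1}~|~d_U(v,a_i)\leq2x\}$ if $a_i\in Y_{i-1}$, and let $Y_i=Y_{i-1}$ otherwise. If all nodes of $U'$ are sparse, then $Y(u)\subseteq Y_s$.

Suppose that $y=|Y_{i-1}|>N/q$. Call an ordered pair $(v,a)\in Y_{i-1}^2$ \emph{mutual} if $d_U(v,a)$ and $d_U(a,v)$ are both at most $2x$. Since the nodes are sparse, at most $yN/(2q)\leq y^2/2$ pairs are mutual. The other pairs are closed under swapping, so at least half of them have $d_U(v,a)>2x$. This gives at least $y^2/4$ such pairs. The sample $a_i$ is independent of $Y_{i-1}$, so in expectation it removes at least $y^2/(4N)\geq y/(4q)$ nodes.

Let $Z_i=|Y_i|$ if $|Y_i|>N/q$, and let $Z_i=0$ otherwise. We have shown that $\mathbb{E}[Z_i]\leq(1-1/(4q))\,\mathbb{E}[Z_{i-1}]$. As $Z_s$ is a nonnegative integer, $\Pr[Z_s>0]\leq Ne^{-s/(4q)}$. A union bound over $u$ finishes the proof.
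\end{proof}

\section{Splitting a Set of Nodes}\label{sec:split}
The next lemma is one level of the recursion of Chechik et al.~\cite{CLRS}. We include a proof because we vary $t$ between levels, and because we need the bound on the \emph{number} of balls.

\begin{lemma}\label{lem:split}
Let $U\subseteq V$ have size $N\geq 1$, let $R>0$, let $t$ be an integer with $\ln k\leq t\leq k$, and let $\alpha=2\ln k/t$. There is a procedure $\textsc{Split}(U,R,t)$ that whp runs in $\tO(q\Delta N^{1+\alpha})$ time and returns two families $\cB$ and $\cX$ of subsets of $U$ such that:
\begin{enumerate}
\item Every $R$-cycle of $G[U]$ is contained in a member of $\cB\cup\cX$.
\item $|\cB|\leq s$, and any two nodes in the same member of $\cB$ are at roundtrip distance at most $10tR$.
\item Every $X\in\cX$ has size at most $N/q$, and $\sum_{X\in\cX}|X|^{1+\alpha}\leq N^{1+\alpha}$.
\end{enumerate}
\end{lemma}

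\begin{proof}
Sample $a_1,\ldots,a_s$ as in Lemma~\ref{lem:filter}, with $x=tR$, and run Dijkstra's algorithm to and from each of them in $G[U]$. Let $\cB$ consist of the balls $B_U(a_i,5tR)$. Property 2 follows from the triangle inequality.

Mark the nodes of $U'$ ``on'' and all other nodes ``off''. While some node $u$ is on, do the following. For $i\geq0$ define
\[P_i=\{v\in U~|~d_U(v,a)\leq(t+i)R\textrm{ for every sample $a$ with }d_U(u,a)\leq tR\}.\]
Let $X_i$ be the set of nodes reachable from $u$ by a path of length at most $iR$ all of whose nodes are on and lie in $P_i$. Note that $u\in X_0\subseteq X_1\subseteq\cdots$. Find the smallest $i$ such that
\begin{equation}\label{eq:cut}
|X_{i+1}|^{1+\alpha}\leq|X_i|\cdot N^{\alpha}.
\end{equation}
Add $X_{i+1}$ to $\cX$ and turn off the nodes of $X_i$.

\emph{Sizes.} We have $X_t\subseteq Y(u)$, so $|X_t|\leq N/q$ by Lemma~\ref{lem:filter}. We claim that (\ref{eq:cut}) holds for some $i<t$. Let $z_i=\ln(N/|X_i|)$. If (\ref{eq:cut}) fails for $i$, then $(1+\alpha)z_{i+1}<z_i$. Since $e^y\leq1+2y$ for $y\in[0,1]$, we have $(1+\alpha)^t\geq k$. So if (\ref{eq:cut}) fails for all $i<t$, then $z_t<z_0/k\leq(\ln n)/k=\ln q$. This contradicts $|X_t|\leq N/q$.

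Hence every set added to $\cX$ lies in the corresponding $X_t$ and has size at most $N/q$. The sets $X_i$ that we turn off are disjoint, so summing (\ref{eq:cut}) gives the rest of Property 3.

\emph{Covering.} Let $Z$ be an $R$-cycle of $G[U]$. If $Z$ has a node outside $U'$, then $Z$ meets some $B_U(a_i,4tR)$, and so it lies in $B_U(a_i,5tR)$. Otherwise, consider the first iteration that turns off a node $v$ of $Z$. Then $v\in X_i$, and all of $Z$ is on when the iteration starts. Every node $w$ of $Z$ has $d_U(w,a)\leq R+d_U(v,a)$ for every sample $a$. As $v\in P_i$, all of $Z$ lies in $P_{i+1}$. Following the path from $u$ to $v$ and then $Z$ shows that $Z$ lies in $X_{i+1}$. This is Property 1.

\emph{Running time.} The searches from the samples take $\tO(s\Delta N)$ time. Membership in $P_j$ can be tested in $O(s)$ time, so a truncated Dijkstra search computes $X_j$ in $\tO(s\Delta|X_j|)$ time. An iteration computes at most $t+1$ such sets, all contained in the set that it adds to $\cX$. By Property 3 the total time is $\tO(s\Delta N^{1+\alpha})$.
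\end{proof}

\section{Storing Few Balls in Near-Linear Space}\label{sec:compress}
Suppose that we are given sets of small roundtrip diameter, and that we want to recognize the pairs of nodes that share a set. We may also accept other pairs, as long as they are not much farther apart. We show that the space needed depends on the number of sets, and not on their total size.

\begin{lemma}\label{lem:compress}
Let $\cE$ be a family of polynomially many subsets of $T$, such that any two nodes in the same set are at roundtrip distance at most $\delta$. Let $I$ be an integer with $1\leq I\leq k$, and let $D=n^{1/I}$. In $\tO(n+\sum_{e\in\cE}|e|+|\cE|D^2)$ time one can whp compute partial maps $c_0,\ldots,c_{I-1}$ from $T$ to $T$ and a set $\cP$ of $\tO(|\cE|D^2)$ ordered pairs of nodes of $T$ such that:
\begin{enumerate}
\item $\rd{v}{c_i(v)}\leq i\delta$ whenever $c_i(v)$ is defined.
\item $\rd{x}{y}\leq2I\delta$ for every $(x,y)\in\cP$.
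\item If $u$ and $v$ lie in a common set of $\cE$, then $(c_i(u),c_i(v))\in\cP$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_0=T$. For $1\leq i<I$, let $A_i$ contain each node of $A_{i-1}$ independently with probability $1/D$. Let $A_I=\emptyset$. Set $c_0(v)=v$ for all $v\in T$, and call all sets of $\cE$ \emph{active}.

We process the levels $i=0,\ldots,I-1$. At the start of level $i$, every node $v$ of every active set has $c_i(v)$ defined and in $A_i$. For each active set $e$, let $C_i(e)=\{c_i(v)~|~v\in e\}$. There are two cases.
\begin{itemize}
\item If $C_i(e)\cap A_{i+1}=\emptyset$, add all pairs of $C_i(e)\times C_i(e)$ to $\cP$ and make $e$ inactive.
\item Otherwise, pick $w\in e$ with $c_i(w)\in A_{i+1}$. Set $c_{i+1}(v)=c_i(w)$ for every $v\in e$ for which $c_{i+1}(v)$ is not yet defined. The set $e$ stays active.
\end{itemize}
In the second case, $\rd{v}{c_{i+1}(v)}\leq\rd{v}{w}+\rd{w}{c_i(w)}\leq\delta+i\delta$. So Property 1 holds by induction. Two nodes of $C_i(e)$ are therefore at roundtrip distance at most $(2i+1)\delta$, which gives Property 2. Since $A_I=\emptyset$, every set becomes inactive at some level, which gives Property 3.

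It remains to bound $|\cP|$. For $i<I-1$, the set $C_i(e)$ is determined by $A_0,\ldots,A_i$. Given these sets, it misses $A_{i+1}$ with probability $(1-1/D)^{|C_i(e)|}$. So whp every set that becomes inactive at such a level has $|C_i(e)|=O(D\log(nM))$. For $i=I-1$ we have $|C_i(e)|\leq|A_{I-1}|$. The expected size of $A_{I-1}$ is at most $n/D^{I-1}=D$, so by a Chernoff bound its size is $O(D\log(nM))$ whp. Each set thus contributes $\tO(D^2)$ pairs. Each level scans every active set a constant number of times, and the time bound follows.
\end{proof}

By Properties 1 and 2, the test in Property 3 is always safe. For any $u,v\in T$ and any $i$,
\begin{equation}\label{eq:safe}
(c_i(u),c_i(v))\in\cP\quad\textrm{implies}\quad\rd{u}{v}\leq4I\delta.
\end{equation}

\section{From Directed to Undirected Graphs}\label{sec:reduction}
In this section we prove Theorem~\ref{thm:reduction}. The pseudocode is in Algorithm~\ref{alg:main}. Let
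\[\gamma=\frac{2^{12}\ln k}{k},\qquad\eps=\gamma\log_2k=O\Big(\frac{\log^2k}{k}\Big),\]
and let $J\geq0$ be the smallest integer with $2^{-J}<8\eps$. For $j\geq0$ let $N_j=n^{2^{-j}}$. For each stage $0\leq j<J$ let
\[t_j=\Big\lfloor\frac{k}{2^{j+10}}\Big\rfloor,\qquad\alpha_j=\frac{2\ln k}{t_j},\qquad I_j=2^{j+3}.\]
If $J=0$ there are no stages, and the algorithm just computes all distances.

For $j<J$ we have $2^{j}\leq1/(8\eps)$, and so $k/2^{j+10}\geq32\ln k$. It follows that $\ln k\leq t_j\leq k$ and $I_j\leq1/\eps\leq k$, as Lemmas~\ref{lem:split} and~\ref{lem:compress} require. It also follows that $t_j\geq k/2^{j+11}$, so $\alpha_j\leq2^j\gamma$. We record the consequences that we use:
\begin{equation}\label{eq:params}
N_j^{\alpha_j}\leq n^{\gamma},\qquad J\leq\log_2k,\qquad\sum_{j<J}I_j\leq\frac{2}{\eps},\qquad N_J<n^{8\eps}.
\end{equation}

A \emph{scale} is a power of two $R$ with $1\leq R<4nM$. There are $O(\log(nM))$ scales, and we treat each of them separately.

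\begin{algorithm}[t]
\caption{Computing the graphs $\Gamma$ and $\Lambda$.}\label{alg:main}
\ForEach{scale $R$}{
  $\cX\leftarrow\{V\}$\;
  \For{$j=0,\ldots,J-1$}{
    $\cB_j\leftarrow\emptyset$\;
    \While{some $U\in\cX$ has $|U|>N_{j+1}$}{
      $(\cB',\cX')\leftarrow\textsc{Split}(U,R,t_j)$\;
      Add the members of $\cB'$ to $\cB_j$, and replace $U$ in $\cX$ by the members of $\cX'$.\;
    }
    Apply Lemma~\ref{lem:compress} to $\{B\cap T~|~B\in\cB_j\}$ with $\delta=10t_jR$ and $I=I_j$.\;
    Add to $\Lambda$ the edges $\{v,c_i(v)\}$ with weight $i\delta$, and the pairs of $\cP$ with weight $2I\delta$.\;
  }
  \ForEach{$X\in\cX$}{
    Run Dijkstra's algorithm in $G[X]$ from every node of $X$.\;
    For all $u,v\in X\cap T$ with $\rdh{X}{u}{v}<\infty$, add $\{u,v\}$ to $\Gamma$ with this weight.\;
  }
}
Delete all loops, keep only the lightest of any parallel edges, and return $\Gamma$ and $\Lambda$.\;
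\end{algorithm}

\subsection{Large sets.}
Fix a scale $R$. Let $\cX_j$ be the family $\cX$ after $j$ stages, so that $\cX_0=\{V\}$. Every member of $\cX_j$ has size at most $N_j$.

\begin{lemma}\label{lem:stages}
The following hold whp.
\begin{enumerate}
\item Every $R$-cycle of $G$ is contained in a member of $\cX_J\cup\cB_0\cup\cdots\cup\cB_{J-1}$.
\item The members of $\cX_J$ have total size at most $n^{1+\eps}$.
\item For each $j<J$, the family $\cB_j$ has $\tO(qn^{1+\eps}/N_{j+1})$ members, of total size $\tO(qn^{1+\eps})$.
\item The calls to \textsc{Split} take $\tO(qmn^{\eps})$ time in total.
\end{enumerate}
\end{lemma}

\begin{proof}
An $R$-cycle of $G$ that is contained in $U$ is an $R$-cycle of $G[U]$. So the first item follows from Property 1 of Lemma~\ref{lem:split} by induction on the calls.

Let $S_j$ be the total size of the members of $\cX_j$. During stage $j$ the quantity $\Phi=\sum_{X\in\cX}|X|^{1+\alpha_j}$ never increases, by Property 3 of Lemma~\ref{lem:split}. At the start of the stage it is at most $N_j^{\alpha_j}S_j\leq n^{\gamma}S_j$, by (\ref{eq:params}). Hence $S_{j+1}\leq n^{\gamma}S_j$, and so $S_j\leq n^{1+j\gamma}$. As $J\gamma\leq\eps$, we get the second item, and we get $\Phi\leq n^{1+\eps}$ throughout every stage.

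The calls of stage $j$ form a forest, in which the children of $U$ are the calls on the sets that replace it. Sizes drop by a factor of $q$ from parent to child, and $q^k=n$, so the forest has at most $k$ levels. On each level, the sum of $|U|^{1+\alpha_j}$ is at most the initial value of $\Phi$. Therefore
\[\sum_{\textrm{calls of stage }j}|U|^{1+\alpha_j}\leq kn^{1+\eps}.\]
Since $\Delta n=O(m)$, this gives the fourth item. Every call of stage $j$ has $|U|>N_{j+1}$, so there are at most $kn^{1+\eps}/N_{j+1}$ calls. Each returns at most $s=\tO(q)$ balls, each of size at most $|U|$. This gives the third item.
\end{proof}

We now bound the cost of replacing the balls of stage $j$. Lemma~\ref{lem:compress} applies with $\delta=10t_jR$, by Property 2 of Lemma~\ref{lem:split}. We have $D^2=n^{2/I_j}=n^{2^{-j-2}}$ and $N_{j+1}=n^{2^{-j-1}}$. By Lemma~\ref{lem:stages},
\[|\cP|=\tO\big(qn^{1+\eps}D^2/N_{j+1}\big)=\tO\big(n^{1+\eps+1/k-2^{-j-2}}\big)=\tO(n),\]
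where we used $2^{-j-2}\geq2\eps\geq\eps+1/k$. The maps $c_i$ take $O(I_jn)=\tO(n)$ space, and the time is $\tO(qn^{1+\eps})$. The stretch is controlled by
\begin{equation}\label{eq:stretch}
4I_j\delta=320\cdot2^jt_jR\leq kR/2.
\end{equation}

\subsection{Small sets.}
The members of $\cX_J$ have size at most $n^{8\eps}$ and total size at most $n^{1+\eps}$. So $\sum_{X\in\cX_J}|X|^2\leq n^{1+9\eps}$. This bounds the number of edges that the scale adds to $\Gamma$. Computing all distances in $G[X]$ takes $\tO(\Delta|X|^2)$ time, which is $\tO(mn^{9\eps})$ in total.

\paragraph{Putting it all together.}
Summing over the scales and stages, Algorithm~\ref{alg:main} runs in $\tO(mn^{9\eps})$ time, $\Gamma$ has $\tO(n^{1+9\eps})$ edges, and $\Lambda$ has $\tO(n)$ edges. Every edge weight is at least the roundtrip distance between its endpoints. For $\Gamma$ this holds because $G[X]$ is a subgraph of $G$, and for $\Lambda$ it holds by Properties 1 and 2 of Lemma~\ref{lem:compress}.

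Let $u,v\in T$ be distinct, with $\ell=\rd{u}{v}<\infty$. Then $1\leq\ell\leq2nM$, so there is a scale $R$ with $\ell\leq R<2\ell$. Let $Z$ be a closed walk of length $\ell$ through $u$ and $v$. It is an $R$-cycle, so by Lemma~\ref{lem:stages} one of two cases occurs at this scale.
\begin{itemize}
\item[(a)] $Z$ lies in some $X\in\cX_J$. Then $\rdh{X}{u}{v}=\ell$, and $\{u,v\}$ is an edge of $\Gamma$ of weight exactly $\ell$.
\item[(b)] $Z$ lies in a member of $\cB_j$ for some $j<J$. Then $(c_i(u),c_i(v))\in\cP$ for some level $i$ of stage $j$. After removing repeated nodes, $u,c_i(u),c_i(v),v$ is a path in $\Lambda$. Its weight is at most $4I_j\delta\leq kR/2\leq k\ell$, by (\ref{eq:stretch}).
\end{itemize}
This proves Theorem~\ref{thm:reduction}.\hfill$\Box$

\section{The Emulator and the Oracle}\label{sec:apps}
\begin{proof}[Proof of Theorem~\ref{thm:emulator}]
Apply Lemma~\ref{lem:tz} to $\Gamma$ to get a subgraph $\Gamma'$ with $O(kn^{1+1/k})$ edges. This takes $\tO(n^{1+9\eps+1/k})$ time. Let $H=\Gamma'\cup\Lambda$.

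By the triangle inequality, $d_H(u,v)\geq\rd{u}{v}$ for all $u,v\in T$. In case (a) above we have $d_H(u,v)\leq(2k-1)\ell$, and in case (b) we have $d_H(u,v)\leq k\ell$. Now replace each edge of $H$, of weight $w$, by two opposite directed edges of weight $w/2$. Roundtrip distances in the resulting graph equal distances in $H$, so it is a $(2k-1)$-roundtrip emulator. It has $O(kn^{1+1/k})+\tO(n)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The data structure has three parts:
\begin{itemize}
\item the oracle of Lemma~\ref{lem:tz} for $\Gamma$;
\item the oracle of Lemma~\ref{lem:tz} for the undirected graph $H$ of the previous proof;
\item for every scale and stage, the maps $c_i$ stored as arrays, and the set $\cP$ stored in a perfect hash table~\cite{FKS}.
\end{itemize}
We do not keep $\Gamma$ itself. The size is $O(kn^{1+1/k})+\tO(n)$, and the construction time is $\tO(mn^{10\eps})$.

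Consider a query $u\neq v$, and let $\ell=\rd{u}{v}$. We first ask the oracle for $H$. Its answer $L$ satisfies $\ell\leq L\leq(2k-1)^2\ell$. If $L=\infty$, we return $\infty$. Otherwise we collect candidate answers and return the smallest. The first candidate is the answer of the oracle for $\Gamma$. Next, we go through all scales $R$ with $L/(2k-1)^2\leq R<2L$, all stages $j<J$ and all levels $i<I_j$. Whenever $c_i(u)$ and $c_i(v)$ are defined and $(c_i(u),c_i(v))\in\cP$, we add the candidate $kR/2$.

No candidate is smaller than $\ell$. For the first candidate this holds because distances in $\Gamma$ are at least roundtrip distances in $G$. For the others it follows from (\ref{eq:safe}) and (\ref{eq:stretch}). The scale $R$ with $\ell\leq R<2\ell$ is among those that we examine. If case (a) occurs at this scale, the first candidate is at most $(2k-1)\ell$. If case (b) occurs, we find the candidate $kR/2\leq k\ell$. So the stretch is at most $2k-1$.

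The two oracle queries take $O(k)$ time. We examine $O(\log k)$ scales. By (\ref{eq:params}), each needs at most $2/\eps=O(k/\log^2k)$ table lookups, and each lookup takes constant time. The total query time is $O(k)$.
\end{proof}

\end{document}
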